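\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cC{{\mathcal C}}
\def\hh{{\mathfrak h}}

\title{Covering by lines modulo a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the Helly number $\hh_{p,k}(t)$ for coverings by $t$ lines in the plane over $\Z/p^k\Z$. It is the largest size of a set which cannot be covered by $t$ lines, although all its proper subsets can. The bounds of Dao, Dhar, {\L}aba and Lund leave its order of growth between $t^2$ and $t^{k+1}$ for fixed $k$, and between $2^t$ and $t\,2^t$ for large $k$. We close both gaps. The order is $t^{k+1}$ when $k$ is fixed and $p>4t$, and it is $2^t$ when $k>t$ and $p\geq 5$. The lower bound comes from a construction which attaches a small parabola to each scale of the ring. The upper bound holds for all $p$, $k$, $t$ and rests on the fact that such a set contains only a few large disjoint collinear subsets.
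\end{abstract}

\tableofcontents

\section{Introduction}

In this article we determine the order of growth of the Helly number for coverings by lines over the ring $R=\Z/p^k\Z$, both for fixed $k$ and for large $k$. A set $S\subset R^2$ is {\em $t$-critical} (or {\em nearly covered} by $t$ lines, in the terminology of \cite{DDLL}) if it is not contained in a union of $t$ lines, while each of its proper subsets is. We let
\[
\hh_{p,k}(t):=\max\{\,|S| : S\subset R^2 \text{ is $t$-critical}\,\},
\]
with the value $0$ if there is no such set. Thus a set can be covered by $t$ lines as soon as all its subsets with at most $\hh_{p,k}(t)$ points can.

Over a field, a $t$-critical subset of the plane has at most $\binom{t+2}{2}$ points. This follows by counting the dimension of the space of polynomials of degree at most $t$ (see \cite{DDLL}, and \cite{Lovasz} for earlier results of this type). Dao, Dhar, {\L}aba and Lund \cite{DDLL} took up the problem over $R$ and found that this bound fails for $k\geq 2$. For large $p$ they construct critical sets whose size has order $t^2$ when $k$ is fixed, and order $2^t$ when $k$ is large compared with $t$. Their upper bounds have order $t(1+t/k)^k$ in general, and $t\,2^t$ when $k>t$ and $p>t$. In particular it remained open whether, for fixed $k$, the $k$ scales of the ring change the exponent of $t$ or only the constant in front of $t^2$. Our main result (Theorem \ref{thmorder}) shows that each scale raises the exponent by one, and it also settles the case of large $k$.

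\begin{thm*}
$(i)$~For each $k\geq 2$ there are constants $c_k,C_k>0$ such that, for all $t\geq 1$ and all primes $p>4t$,
\[
c_k\,t^{k+1}\leq \hh_{p,k}(t)\leq C_k\,t^{k+1}.
\]
$(ii)$~For all $k>t\geq 1$ and all primes $p\geq 5$,
\[
2^t\leq \hh_{p,k}(t)\leq 2^{t+15}.
\]
\end{thm*}

Both statements are deduced from estimates which are uniform in $k$ and $t$. They involve the function
\begin{equation}\label{defg}
g_k(t):=\max\Big\{\prod_{j=1}^k(1+t_j) : t_j\in\Z_{\geq 0},\ \sum_{j=1}^k t_j\leq t\Big\},
\end{equation}
which lies between $(t/k)^k$ and $(1+t/k)^k$, and equals $2^t$ for $k\geq t$.

The lower bound is proved in Section \ref{sectlower} (Theorem \ref{thmlower}).

\begin{thm*}
Let $k\geq 2$, $t\geq 1$, $p>4\lceil t/(k-1)\rceil$ and $s=\lfloor t/(8k^2)\rfloor$. Then
\[
\hh_{p,k}(t)\geq \frac34\binom{s+2}{2}\,g_{k-1}(t).
\]
\end{thm*}

The difficulty lies in the requirement that the set itself admits no cover. A collinear set which branches at every scale needs many lines if one of its points has to be avoided, but a single line covers all of it. The lines which isolate a point must therefore be needed elsewhere as well. We force them by adding, for each scale, a finite subset of a small parabola. Such a subset has optimal covers in which most lines are parallel, for many choices of the common direction. Since the parabola is small, these lines can still be aimed at a distant target.

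In Section \ref{sectupper} we prove the following upper bound (Theorem \ref{thmupper}), in which the factor $t$ of \cite{DDLL} is replaced by a factor of order $1+t/k$.

\begin{thm*}
For all primes $p$ and all $k,t\geq 1$ one has
\[
\hh_{p,k}(t)\leq 11000\,\big(1+\lceil t/k\rceil\big)\,g_k(t)\leq 2^{t+15}.
\]
\end{thm*}

The proof divides a critical set into collinear parts. When a point $x$ lies in a large part, almost all the lines which isolate $x$ pass close to $x$. A double count over pairs of points shows that these lines cover little of the other parts of comparable size, so that there are only a few such parts.

It is instructive to compare these results with the case of abstract linear spaces, in which the polynomial argument is also unavailable. There, by the dual form of a theorem of F\"uredi \cite{Furedi}, the largest critical sets have $(1-o(1))t^2$ points, and only the constant changes. Over $R$ two points may lie on many lines, and this changes the order of growth. We have not tried to optimize the constants. When $k$ and $t/k$ both tend to infinity our two estimates still differ, by a factor $O(\min\{k,t/k\}^2)$, and we give no lower bound for $p\leq 4\lceil t/(k-1)\rceil$.

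\subsection*{Notations}
We denote by $v:R\to\{0,\ldots,k\}$ the $p$-adic valuation, with $v(0)=k$. The valuation of a vector is the minimum of the valuations of its coordinates. A {\em line} is the zero set in $R^2$ of an {\em equation} $\alpha X+\beta Y+\gamma$ in which $\alpha$ or $\beta$ is a unit. Equivalently, it is a translate of $R\cdot(-\beta,\alpha)$. Any two points lie on at least one line. We complete \eqref{defg} by setting $g_0(t)=1$ for $t\geq 0$, and $g_k(t)=0$ for $t<0$. Logarithms are natural.

\section{The plane over $\Z/p^k\Z$}\label{sectplane}

In this section we collect the geometric facts used for the upper bound. In \S\ref{sectballs} we describe the intersections of lines, and in \S\ref{sectcollinear} we bound the size of a collinear subset of a critical set.

\subsection{Balls and angles}\label{sectballs}

A {\em ball} of a set $E\subset R^2$ is a non-empty intersection of $E$ with a coset of $p^jR^2$, for some $0\leq j\leq k$. Two balls of $E$ are nested or disjoint. The set $E$ itself, if non-empty, and its singletons are balls. For two lines $L,L'$ with equations $\alpha X+\beta Y+\gamma$ and $\alpha'X+\beta'Y+\gamma'$ we let
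\[
\theta(L,L'):=v(\alpha\beta'-\alpha'\beta).
\]

\begin{lem}\label{lemball}
Let $L,L'$ be lines and let $f'$ be an equation of $L'$.\newline
$(i)$~For $0\leq n\leq k$, the set $\{z\in L : v(f'(z))\geq n\}$ is empty or a ball of $L$. In particular this holds for $L\cap L'$.\newline
$(ii)$~If $y\in L\cap L'$, then $v(f'(z))=\min\{k,\ \theta(L,L')+v(z-y)\}$ for all $z\in L$.
\end{lem}

\begin{proof}
Let $y\in L$. The points of $L$ are the $z=y+\tau(-\beta,\alpha)$ with $\tau\in R$, and
\[
v(z-y)=v(\tau),\qquad f'(z)=f'(y)+\tau(\alpha\beta'-\alpha'\beta).
\]
This gives $(ii)$. If $v(f'(y))\geq n$, it also shows that $v(f'(z))\geq n$ if and only if $v(z-y)\geq n-\theta(L,L')$, which gives $(i)$.
\end{proof}

The next lemma compares two lines which join $L$ to the same point of $L'$.

\begin{lem}\label{lemjoin}
Let $L,L'$ be lines, $f'$ an equation of $L'$, $x\in L\setminus L'$ and $y\in L'\setminus L$. Let $J$ be a line through $x$ and $y$, and let $\ell$ be a line which contains $y$ but not $x$.\newline
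$(i)$~The line $\ell$ is disjoint from $J\cap L$.\newline
$(ii)$~If $\ell$ contains a point $x'$ with $v(x'-y)=v(x-y)$ and $v(f'(x'))=v(f'(x))$, then $\ell\cap L'=J\cap L'$.
\end{lem}

\begin{proof}
$(i)$~The sets $J\cap\ell$ and $J\cap L$ are balls of $J$. The first contains $y$ but not $x$, and the second contains $x$ but not $y$. They are not nested, hence they are disjoint.\newline
$(ii)$~One has $v(f'(x))<k$. Thus Lemma \ref{lemball} $(ii)$, applied on $J$ and on $\ell$, gives
\[
\theta(J,L')=v(f'(x))-v(x-y)=\theta(\ell,L').
\]
Call this number $\theta$. By the same lemma, applied on $L'$, both intersections are equal to $\{z\in L' : \theta+v(z-y)\geq k\}$.
\end{proof}

\subsection{Collinear subsets}\label{sectcollinear}

\begin{lem}\label{lemcollinear}
Let $0\leq d\leq k$ and $c\in\Z$. Let $E$ be a collinear set contained in a coset of $p^{k-d}R^2$. Assume that for each $x\in E$ the set $E\setminus\{x\}$ is covered by at most $c$ lines which do not contain $x$. Then $|E|\leq g_d(c)$.
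\end{lem}

\begin{proof}
We may assume that $E\neq\emptyset$, so that $c\geq 0$. We use induction on $d$, the case $d=0$ being clear. Let $E_0,\ldots,E_n$ be the classes of $E$ modulo $p^{k-d+1}$. A ball of $E$ which meets two classes is equal to $E$. By Lemma \ref{lemball} $(i)$, a line which misses a point of $E$ therefore meets at most one class. For $x\in E_i$, it follows that at least $n$ of the lines covering $E\setminus\{x\}$ are disjoint from $E_i$. The induction hypothesis gives $|E_i|\leq g_{d-1}(c-n)$, and hence
\[
|E|\leq (n+1)\,g_{d-1}(c-n)\leq g_d(c).\qedhere
\]
\end{proof}

In particular, a line contains at most $g_k(t)$ points of a $t$-critical set, so that
\begin{equation}\label{easybound}
\hh_{p,k}(t)\leq 1+t\,g_k(t).
\end{equation}
This is, up to lower order terms, the upper bound obtained by an inductive count in \cite{DDLL}, and we claim no novelty for it.

\section{The construction of large critical sets}\label{sectlower}

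In this section we prove the following

\begin{thm}\label{thmlower}
Let $k\geq 2$, $t\geq 1$, $p>4\lceil t/(k-1)\rceil$ and $s=\lfloor t/(8k^2)\rfloor$. Then
\[
\hh_{p,k}(t)\geq \frac34\binom{s+2}{2}\,g_{k-1}(t).
\]
If $s=0$, one has $\hh_{p,k}(t)\geq g_{k-1}(t)$.
\end{thm}

We define a large set $W$ in \S\ref{sectblocks} and an auxiliary set $Q$ in \S\ref{sectparabolas}. In \S\ref{sectcovers} we show that $W\cup Q$ is not covered by $t$ lines, and that the removal of any point of $W$ makes a cover possible.

We fix integers $m_1,\ldots,m_{k-1}\geq 0$ which differ by at most one and satisfy
\[
s+m_1+\cdots+m_{k-1}=t.
\]
Let $m=\min m_j$ and $M=\max m_j$. One has $M\geq 1$ and $p>4M$. Since $t-s\geq 8ks(k-1)$, one also has
\begin{equation}\label{mlarge}
m\geq 8ks\geq 16s.
\end{equation}

\subsection{The blocks}\label{sectblocks}

Consider the sets of integers
\[
A:=\{M,M+1,\ldots,M+s+1\},\qquad B_j:=\{u : M-m_j<u\leq M+m_j\}\quad(1\leq j\leq k-1).
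\]
They have $s+2$ and $2m_j$ elements respectively, and they are contained in $[1,2M]$. Thus their elements, and the sums of two of them, lie in $[1,p-1]$. A sum $z=a+a'$ of two distinct elements of $A$ is called a {\em column}. One has $0\leq z-2M-1\leq 2s$. The pairs $\{u,u'\}\subset B_j$ with $u\neq u'$ and $u+u'=z$ are disjoint, and their number is
\begin{equation}\label{defb}
b_j(z)=m_j-\Big\lceil\frac{z-2M-1}{2}\Big\rceil\geq m_j-s.
\end{equation}

\begin{defn}\label{defblock}
Let $a\neq a'$ be elements of $A$ and $z=a+a'$. The {\em block} of the pair $\{a,a'\}$ is the set
\[
W_{a,a'}:=\Big\{\Big(z+\sum_{j=1}^{k-1}z_jp^j,\ p^{k-1}aa'\Big) : z_j\in\{0,\ldots,b_j(z)\}\Big\}\subset R^2.
\]
We say that it lies in the column $z$, and we call $z_1,\ldots,z_{k-1}$ the {\em digits} of a point. We let $W$ be the union of the blocks.
\end{defn}

To the block $W_{a,a'}$ we associate the point $(a+a',aa')\in\F_p^2$. This point determines the pair $\{a,a'\}$, so the blocks are disjoint. Let $\Gamma\subset\F_p^2$ be the set of these $\binom{s+2}{2}$ points. It is the classical configuration of the intersection points of $s+2$ tangents to a conic.

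\begin{lem}\label{lemgamma}
$(i)$~For $c\in A$, the line $Y=cX-c^2$ of $\F_p^2$ contains the point $(a+a',aa')$ of $\Gamma$ if and only if $c\in\{a,a'\}$.\newline
$(ii)$~The set $\Gamma$ is not covered by $s$ lines of $\F_p^2$.
\end{lem}

\begin{proof}
$(i)$~The condition reads $(c-a)(c-a')=0$.\newline
$(ii)$~By $(i)$, for each point of $\Gamma$ there is a polynomial of degree $s$ which vanishes at all the other points of $\Gamma$ and not at this one. Thus the restriction map from polynomials of degree at most $s$ to functions on $\Gamma$ is surjective. Both spaces have dimension $\binom{s+2}{2}$, so the map is injective. In particular no product of $s$ equations of lines vanishes on $\Gamma$.
\end{proof}

We need two families of lines of $R^2$.

\begin{defn}\label{deftype}
A line is {\em flat} if it is of the form $Y=p^{k-1}(\mu X+\gamma)$. For $1\leq j\leq k-1$ and $1\leq z\leq p-1$, a line has {\em type} $(j,z)$ if it is of the form $Y=\mu X+\gamma$ with
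\[
z\mu\equiv -p^{k-1-j}\pmod{p^{k-j}}.
\]
\end{defn}

A line has at most one type, since $v(\mu)=k-1-j$ determines $j$ and the congruence then determines $z$.

\begin{lem}\label{lemblocks}
$(i)$~The flat line $Y=p^{k-1}(\mu X+\gamma)$ contains the blocks whose associated points lie on the line $Y=\mu X+\gamma$ of $\F_p^2$. It is disjoint from the other blocks.\newline
$(ii)$~The points of $W$ on a non-flat line lie in a single column. Those which belong to a given block have the same digit $z_1$.\newline
$(iii)$~If a line of type $(j,z)$ contains a point $x$ of a block, its intersection with this block consists of the points whose first $j$ digits are those of $x$.
\end{lem}

\begin{proof}
$(i)$~This follows from Definition \ref{defblock}.\newline
$(ii)$~Let $\alpha X+\beta Y+\gamma$ be an equation of a line which meets $W$. If $p^{k-1}$ divides $\alpha$, then $\beta$ is a unit and $p^{k-1}$ divides $\gamma$, so that the line is flat. Assume then that $v(\alpha)\leq k-2$. Let $\xi$ be the difference of the first coordinates of two points of $W$ on the line. Then $p^{k-1}$ divides $\alpha\xi$, and hence $p$ divides $\xi$. If the two points belong to the same block, then $\alpha\xi=0$, and hence $p^2$ divides $\xi$.\newline
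$(iii)$~The second coordinate is constant on a block, and $\mu\xi=0$ if and only if $p^{j+1}$ divides $\xi$.
\end{proof}

\subsection{The parabolas $Q_j$}\label{sectparabolas}

The direction of a chord of a parabola depends only on the sum of the parameters of its ends. We use this classical fact once at each scale. For $1\leq j\leq k-1$ we set
\[
P_j(u):=\big(-p^ju^2,\ p^{k-1-j}+p^{k-1}u\big),\qquad Q_j:=\{P_j(u) : u\in B_j\},\qquad Q:=\bigcup_j Q_j.
\]
The two coordinates of a point of $Q_j$ have valuations $j$ and $k-1-j$. Thus the sets $Q_j$ are disjoint from each other, from $W$ and from all flat lines. One has $|Q_j|=2m_j$.

\begin{lem}\label{lemparabola}
$(i)$~Let $u\neq u'$ be elements of $B_j$. A line through $P_j(u)$ contains $P_j(u')$ if and only if it has type $(j,u+u')$.\newline
$(ii)$~A line which contains a point of $Q_j$ and a point of $W$ in the column $z$ has type $(j,z)$.\newline
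$(iii)$~No line contains three points of $Q$.
\end{lem}

\begin{proof}
$(i)$~The difference $P_j(u)-P_j(u')$ is a unit multiple of $(-p^j(u+u'),p^{k-1})$. Thus a line through $P_j(u)$ with equation $\alpha X+\beta Y+\gamma$ contains $P_j(u')$ if and only if
\[
\alpha(u+u')\equiv\beta\,p^{k-1-j}\pmod{p^{k-j}}.
\]
Since $u+u'$ is a unit, this congruence forces $\beta$ to be a unit, for otherwise $p$ would divide both $\alpha$ and $\beta$. With $\mu=-\alpha/\beta$ it becomes the condition of Definition \ref{deftype}.

$(ii)$~Let $(\xi,\eta)$ be the point of $W$ minus the point of $Q_j$. One has
\[
\xi\equiv z\pmod p,\qquad \eta\equiv -p^{k-1-j}\pmod{p^{k-j}}.
\]
Since $\xi$ is a unit, the line is of the form $Y=\mu X+\gamma$ with $\mu=\eta/\xi$, and it has type $(j,z)$.

$(iii)$~A line through three points of the same $Q_j$ would have two different types, by $(i)$.

Next, suppose that a line contains two points of $Q_j$ and a point of $Q_{j'}$, with $j'\neq j$. By $(i)$ its slope has valuation $k-1-j$. The first coordinates of the three points are divisible by $p$, so their second coordinates are congruent modulo $p^{k-j}$. This is impossible, since the second coordinates of a point of $Q_j$ and of a point of $Q_{j'}$ differ by an element of valuation $\min\{k-1-j,k-1-j'\}$.

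Finally, let $P\in Q_j$, $P'\in Q_{j'}$, $P''\in Q_{j''}$ be collinear, with $j>j'>j''$. The vectors $P-P'$ and $P'-P''$ are multiples of the same vector. As the ideals of $R$ are totally ordered, one of the two is a multiple of the other. The valuations of their coordinates are
\[
(j',\ k-1-j)\qquad\text{and}\qquad (j'',\ k-1-j').
\]
Since $j'>j''$ and $k-1-j<k-1-j'$, neither vector is a multiple of the other.
\end{proof}

\subsection{The covers of $W\cup Q$}\label{sectcovers}

\begin{prop}\label{propcover}
$(i)$~For every $x\in W$, the set $(W\cup Q)\setminus\{x\}$ is covered by $t$ lines.\newline
$(ii)$~The set $W\cup Q$ is not covered by $t$ lines.
\end{prop}

\begin{proof}
$(i)$~Let $x\in W_{a,a'}$ and $z=a+a'$. By Lemmas \ref{lemgamma} $(i)$ and \ref{lemblocks} $(i)$, the $s$ flat lines $Y=p^{k-1}(cX-c^2)$, for $c\in A\setminus\{a,a'\}$, cover all the other blocks.

Fix $j$ and consider the points of $W_{a,a'}$ whose digits first differ from those of $x$ in position $j$. According to the value of this digit, they form $b_j(z)$ sets. We match these sets with the $b_j(z)$ pairs $\{u,u'\}\subset B_j$ of sum $z$. If the set $D$ is matched with $\{u,u'\}$, we take a line through $P_j(u)$ and a point of $D$. By Lemma \ref{lemparabola} $(ii)$ it has type $(j,z)$. Hence it contains $P_j(u')$ by Lemma \ref{lemparabola} $(i)$, and it contains $D$ by Lemma \ref{lemblocks} $(iii)$. The remaining $2(m_j-b_j(z))$ points of $Q_j$ are covered two at a time. This uses $m_j$ lines for each $j$, and $s+\sum m_j=t$ lines in all.

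$(ii)$~Suppose that a list of $t$ lines, with repetitions allowed, covers $W\cup Q$. Flat lines do not meet $Q$ and any other line contains at most two points of $Q$. Thus the list has $\sum m_j+r$ non-flat lines and $s-r$ flat lines, for some $0\leq r\leq s$. Call a block {\em exposed} if it meets no flat line of the list. The exposed blocks occupy at least $r+1$ columns. Otherwise, by Lemma \ref{lemblocks} $(i)$, the set $\Gamma$ would be covered by $s-r$ lines together with $r$ vertical lines, against Lemma \ref{lemgamma} $(ii)$.

Assume first that $r=0$. Then the non-flat lines divide $Q$ into disjoint pairs. Take an exposed block, in the column $z$, and a line of the list which meets it. By Lemma \ref{lemparabola} $(ii)$ and the uniqueness of the type, the two points of $Q$ on this line belong to the same $Q_j$, and the line has type $(j,z)$. By Lemma \ref{lemparabola} $(i)$ their parameters have sum $z$. Thus for each $j$ the block meets at most $b_j(z)$ lines of type $(j,z)$ from the list, and it meets no other line of the list. By Lemma \ref{lemblocks} $(iii)$, the digit $z_j$ is constant on the intersection of the block with each line of type $(j,z)$. This digit can take $b_j(z)+1$ values, so one can choose for every $j$ a value which occurs on none of these lines. The point with these digits is not covered, a contradiction.

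Assume now that $r\geq 1$, so that $s\geq 1$. Let $b:=m-s$. By \eqref{mlarge} one has $b\geq 15m/16\geq 15$ and $M\leq m+1\leq 17m/16$. Choose $r+1$ exposed blocks in distinct columns. By Lemma \ref{lemblocks} $(ii)$, a non-flat line meets at most one of them. We define its {\em weight} as the proportion of that block which it covers, and as $0$ if it meets none. The total weight of the non-flat lines is at least $r+1$. By \eqref{defb} and Lemma \ref{lemblocks}, each weight is at most $(b+1)^{-1}$, and a line of type $(j,z)$ has weight at most $(b+1)^{-j}$.

Assign each point of $Q$ to one line of the list which contains it. There are $2\sum m_j$ points and $\sum m_j+r$ non-flat lines, so at most $2r$ of these lines receive fewer than two points. Consider a line of positive weight which receives two points. As above, both belong to the same $Q_j$ and the line has type $(j,z)$ for some $z$. For each $j$ there are at most $m_j\leq M$ such lines. We obtain
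\[
r+1\leq \frac{2r}{b+1}+M\sum_{j\geq 1}(b+1)^{-j}=\frac{2r}{b+1}+\frac Mb\leq \frac r8+\frac{17}{15},
\]
which is false for $r\geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlower}]
By Proposition \ref{propcover} $(ii)$ there is a minimal subset $S\subset W\cup Q$ which is not covered by $t$ lines. It is $t$-critical, and it contains $W$ by Proposition \ref{propcover} $(i)$. Thus \eqref{defb} gives
\[
\hh_{p,k}(t)\geq |W|\geq\binom{s+2}{2}\prod_{j=1}^{k-1}(1+m_j-s).
\]
By Lemma \ref{lemg} $(i)$ one has $g_{k-1}(t)=\prod(1+t_j)$ for suitable integers $t_j$ with $m_j\leq t_j\leq m_j+s$. For $s=0$ this gives $|W|\geq g_{k-1}(t)$. For $s\geq 1$ it gives, using \eqref{mlarge},
\[
\frac{1}{g_{k-1}(t)}\prod_{j=1}^{k-1}(1+m_j-s)\geq\Big(1-\frac{2s}{m}\Big)^{k-1}\geq\Big(1-\frac1{4k}\Big)^{k-1}\geq\frac34.\qedhere
\]
\end{proof}

\section{The size of a critical set}\label{sectupper}

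In this section we fix $t\geq 1$ and we set
\[
q:=1+\lceil t/k\rceil\geq 2,\qquad G:=g_k(t).
\]

\begin{thm}\label{thmupper}
For all primes $p$ and all $k,t\geq 1$ one has $\hh_{p,k}(t)\leq 11000\,qG\leq 2^{t+15}$.
\end{thm}

The proof is given at the end of \S\ref{sectparts} and combines Lemma \ref{lemcells} with Proposition \ref{propparts}. For $k=1$ the inequality \eqref{easybound} already gives $\hh_{p,1}(t)\leq qG$, so we assume that $k\geq 2$. Let $S$ be a $t$-critical set. For each $x\in S$ we fix a set $\cC_x$ of at most $t$ lines which covers $S\setminus\{x\}$. No line of $\cC_x$ contains $x$.

\subsection{The cells of a collinear subset}\label{sectcells}

Let $E\subset S$ be a non-empty collinear set, so that $|E|\leq G$ by Lemma \ref{lemcollinear}.

\begin{defn}\label{defcell}
Let $h\geq 1$ be an integer. The {\em $h$-cells} of $E$ are the maximal balls of $E$ with at most $h$ points. They form a partition of $E$. For $x\in E$ we denote by $\Lambda_h(x)$ the $h$-cell of $x$, and by $n_h(x)$ the number of lines of $\cC_x$ which are disjoint from $\Lambda_h(x)$.
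\end{defn}

Since two balls containing $x$ are nested, one has for any ball $D$ of $E$
\begin{equation}\label{cellinball}
x\in D,\quad |D|\geq h\quad\Longrightarrow\quad\Lambda_h(x)\subset D.
\end{equation}
The next lemma shows that if $E$ is large, then on average few lines of $\cC_x$ miss the cell of $x$.

\begin{lem}\label{lemcells}
$(i)$~For every integer $c\geq 2q$ one has
\[
|\{x\in E : n_h(x)\geq c\}|\leq 15\,G\Big(1+\frac{|E|}{qh}\Big)e^{-c/(2q)}.
\]
$(ii)$~One has
\[
\frac1{|E|}\sum_{x\in E}n_h(x)\leq 2q\Big(4+\log\frac{G}{|E|}+\log\Big(1+\frac{|E|}{qh}\Big)\Big).
\]
\end{lem}

\begin{proof}
$(i)$~Let $\Lambda$ be an $h$-cell contained in a coset of $p^dR^2$. For $x\in\Lambda$, the set $\Lambda\setminus\{x\}$ is covered by at most $t-n_h(x)$ lines of $\cC_x$. Thus Lemma \ref{lemcollinear} gives, for every integer $c'$,
\begin{equation}\label{onecell}
|\{x\in\Lambda : n_h(x)\geq c'\}|\leq g_{k-d}(t-c').
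\end{equation}
If $|E|\leq h$, then $E$ is the only cell, and the statement follows from \eqref{onecell} with $d=0$ and from Lemma \ref{lemg} $(ii)$.

Assume that $|E|>h$, and call a ball {\em heavy} if it has more than $h$ points. The {\em parent} of a cell is the smallest ball which contains it strictly. It is heavy. Consider a chain of heavy balls, and list the cells whose parents belong to this chain as $\Lambda^0,\Lambda^1,\ldots$, in such a way that the parents are non-increasing. We claim that
\begin{equation}\label{chain}
n_h(x)\geq i\qquad\text{for all } x\in\Lambda^i.
\end{equation}
Indeed, for each $i'<i$ take a line of $\cC_x$ through a point of $\Lambda^{i'}$. It meets $E$ in a ball which does not contain $x$. The parent of $\Lambda^{i'}$ contains $x$, so this ball is contained in $\Lambda^{i'}$. The $i$ lines so obtained are therefore distinct and disjoint from $\Lambda^i$.

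Suppose that each cell of the list is contained in a coset of $p^dR^2$, where $d\in\{1,2\}$. By \eqref{onecell}, \eqref{chain} and Lemma \ref{lemg} $(iii)$, the number of points $x$ in these cells with $n_h(x)\geq c$ is at most
\[
\sum_{i\geq 0}g_{k-d}\big(t-\max\{i,c\}\big)\leq (c+1+q)\,q^{-d}\,G\,e^{2-c/q}\leq 15\,q^{1-d}\,G\,e^{-c/(2q)}.
\]
Here we used $\sum_{i\geq 1}e^{-i/q}\leq q$, then $(c+1+q)/q\leq 2+c/q\leq 2e^{c/(2q)}$, and $2e^2<15$.

We apply this first to the chain $\{E\}$, for which one can take $d=1$. Next, the minimal heavy balls are disjoint, so there are at most $|E|/h$ of them, and every heavy ball contains one. Thus the heavy balls other than $E$ are covered by at most $|E|/h$ chains which do not contain $E$. A cell whose parent is not $E$ is a proper ball of a proper ball, so that for these chains one can take $d=2$. The sum of these contributions is the stated bound.

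$(ii)$~Let $K:=15\,(G/|E|)\,(1+|E|/(qh))\geq 15$ and $c_0:=\lceil 2q\log K\rceil\geq 2q$. By $(i)$, the average of $n_h$ on $E$ is at most
\[
c_0+\sum_{c>c_0}Ke^{-c/(2q)}\leq c_0+2q\leq 2q\Big(\log K+\frac54\Big).
\]
One concludes since $\log 15+5/4<4$.
\end{proof}

\subsection{Collinear parts of comparable size}\label{sectparts}

\begin{prop}\label{propparts}
Let $0<\sigma\leq G$ and let $E_1,\ldots,E_n$ be disjoint collinear subsets of $S$, each with more than $\sigma/2$ points. Assume that no line contains more than $\sigma$ points of $U:=\bigcup E_i$. Then
\[
n\leq 3000\,q\,\Big(1+\log\frac G\sigma\Big).
\]
\end{prop}

\begin{proof}
We may assume that $n\geq 1$. Let $\lambda:=1+\log(G/\sigma)$ and $N:=|U|>n\sigma/2$. For $x\in E_i$, the notations $\Lambda_h(x)$ and $n_h(x)$ refer to the set $E_i$. One has $\sigma/2<|E_i|\leq\sigma$. Using $\log(1+y)\leq\sqrt y$ for $y\geq 0$, Lemma \ref{lemcells} $(ii)$ gives
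\begin{equation}\label{defT}
\sum_{x\in U}n_h(x)\leq N\,T(h),\qquad T(h):=10q\lambda+2\sqrt{q\sigma/h}.
\end{equation}
In the rest of the proof $h$ ranges over $1,2,4,\ldots$. Let $H$ be the least of these numbers such that $H\geq 2^{-15}\sigma/(q\lambda)$. Then
\begin{equation}\label{TH}
T(H)\leq 10q\lambda+2q\sqrt{2^{15}\lambda}\leq 373\,q\lambda.
\end{equation}
If $H>1$, then $H<2^{-14}\sigma/(q\lambda)$, and in this case
\begin{equation}\label{smallsum}
2H+2\sum_{h<H}h\,T(h)\leq 2H+20q\lambda H+10\sqrt{q\sigma H}\leq\Big(\frac{22}{2^{14}}+\frac{10}{2^7}\Big)\sigma<\frac\sigma8.
\end{equation}

Choose a line $L_i\supset E_i$, with equation $f_i$. For any two distinct points $x,y\in U$ choose a line $J_{xy}=J_{yx}$ which contains both. An ordered pair $(x,y)\in E_i\times E_j$ is called {\em good} if
\[
x\notin L_j,\qquad y\notin L_i,\qquad |J_{xy}\cap E_i|\geq|J_{xy}\cap E_j|.
\]
At most $2\sigma N$ pairs of $U\times U$ violate one of the first two conditions. For every other pair, either $(x,y)$ or $(y,x)$ is good. Thus there are at least $N(N/2-\sigma)$ good pairs. For each of them we choose a line $\ell\in\cC_x$ through $y$, and we distinguish three cases.

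\smallskip
{\em Case 1: $\ell$ is disjoint from $\Lambda_H(x)$.} Given $x$, there are at most $n_H(x)$ choices for $\ell$, and then at most $\sigma$ choices for $y$. By \eqref{defT} there are at most $N\sigma T(H)$ such pairs. If $H=1$, then $\Lambda_H(x)=\{x\}$ and this is the only case which occurs.

\smallskip
{\em Case 2: one of the functions $v(\,\cdot-y)$ and $v\circ f_j$ is not constant on $\Lambda_H(x)$.} Fix $y\in E_j$ and $i$, and let $\varphi$ be one of these two functions on $E_i$. The non-empty sets $\{\varphi\geq c\}$ are balls of $E_i$. This is clear for the first function, and for the second it follows from Lemma \ref{lemball} $(i)$. If $\varphi$ is not constant on a cell, then one of these balls meets the cell without containing it, and hence lies inside it. The cell then contains all the points at which $\varphi$ is maximal. Thus $\varphi$ is constant on all the $H$-cells of $E_i$ except at most one. It follows that there are at most $N\cdot n\cdot 2H$ such pairs.

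\smallskip
{\em Case 3: neither of the above holds.} Then $\ell$ contains a point $x'\in\Lambda_H(x)$, and one has $v(x'-y)=v(x-y)$ and $v(f_j(x'))=v(f_j(x))$. By Lemma \ref{lemjoin} $(ii)$,
\[
\ell\cap E_j=J_{xy}\cap E_j.
\]
By Lemma \ref{lemjoin} $(i)$, the line $\ell$ is disjoint from $D:=J_{xy}\cap E_i$, which is a ball of $E_i$ containing $x$. Since $\ell$ meets $\Lambda_H(x)$, \eqref{cellinball} shows that $|D|<H$. Let $h$ be the power of two such that $h\leq|\ell\cap E_j|<2h$. As the pair is good, one has $h\leq|D|<H$. By \eqref{cellinball} again, $\ell$ is disjoint from $\Lambda_h(x)$. Thus, given $x$, $j$ and $h$, there are at most $n_h(x)$ choices for $\ell$, and then fewer than $2h$ choices for $y$. By \eqref{defT} there are at most $N\cdot n\cdot 2\sum_{h<H}hT(h)$ such pairs.

\smallskip
We add the three counts, divide by $N$, and use \eqref{smallsum} when $H>1$. This gives
\[
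\frac{n\sigma}4-\sigma<\frac N2-\sigma\leq\sigma\,T(H)+\frac{n\sigma}8.
\]
Hence $n\leq 8(T(H)+1)\leq 3000\,q\lambda$, by \eqref{TH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmupper}]
We partition $S$ by removing a largest collinear subset, then a largest collinear subset of what is left, and so on. The sizes of the parts are non-increasing and at most $G$. For an integer $\nu\geq 0$, let $\sigma=2^{-\nu}G$ and consider the parts whose size belongs to $(\sigma/2,\sigma]$. The first of them was a largest collinear subset of a set containing all of them. Thus no line contains more than $\sigma$ points of their union, and Proposition \ref{propparts} applies. We obtain
\[
|S|\leq\sum_{\nu\geq 0}3000\,q\,(1+\nu\log 2)\,2^{-\nu}G=6000\,(1+\log 2)\,qG\leq 11000\,qG.
\]
The second inequality of the theorem follows from Lemma \ref{lemg} $(iv)$.
\end{proof}

\subsection{The order of $\hh_{p,k}(t)$}

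\begin{thm}\label{thmorder}
$(i)$~For each $k\geq 2$ there are constants $c_k,C_k>0$ such that $c_kt^{k+1}\leq\hh_{p,k}(t)\leq C_kt^{k+1}$ for all $t\geq 1$ and all primes $p>4t$.\newline
$(ii)$~For all $k>t\geq 1$ and all primes $p\geq 5$ one has $2^t\leq\hh_{p,k}(t)\leq 2^{t+15}$.
\end{thm}

\begin{proof}
$(i)$~With $s$ as in Theorem \ref{thmlower}, one has $\binom{s+2}{2}\geq (s+1)^2/2\geq t^2/(128k^4)$. Moreover $g_{k-1}(t)\geq (t/(k-1))^{k-1}$ by Lemma \ref{lemg} $(i)$. This gives the lower bound. The upper bound follows from \eqref{easybound} and $g_k(t)\leq(1+t/k)^k$.\newline
$(ii)$~In this case $s=0$, $\lceil t/(k-1)\rceil=1$ and $g_{k-1}(t)=2^t$. The two inequalities follow from Theorems \ref{thmlower} and \ref{thmupper}.
\end{proof}

\begin{rem}{\rm
One has $G\leq q\,g_{k-1}(t)$ by Lemma \ref{lemg} $(iv)$, and $q\leq 10k(s+1)$. Thus, whenever Theorem \ref{thmlower} applies, the ratio of our upper and lower bounds is $O(\min\{k,q\}^2)$. In particular $\hh_{p,k}(t)$ has order $g_k(t)$ in any range where $t/k$ is bounded and $p>4\lceil t/(k-1)\rceil$.}
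\end{rem}

\appendix

\section{The function $g_k$}

This appendix contains the elementary properties of the function \eqref{defg} which were used above.

\begin{lem}\label{lemg}
Let $k,t\geq 1$, $q=1+\lceil t/k\rceil$ and $G=g_k(t)$.\newline
$(i)$~The maximum in \eqref{defg} is attained when the $t_j$ have sum $t$ and differ by at most one. In particular $(t/k)^k\leq G\leq(1+t/k)^k$, and $G=2^t$ if $k\geq t$.\newline
$(ii)$~For every integer $c\geq 0$ one has $g_k(t-c)\leq G\,e^{-c/q}$.\newline
$(iii)$~If $k\geq 2$, $d\in\{1,2\}$ and $c\geq 2q$ is an integer, then $g_{k-d}(t-c)\leq q^{-d}\,G\,e^{2-c/q}$.\newline
$(iv)$~One has $G\leq q\,g_{k-1}(t)$ and $qG\leq\frac94\,2^t$.
\end{lem}

\begin{proof}
$(i)$~The product is increasing in each $t_j$. If $t_i\geq t_j+2$, it increases when $(t_i,t_j)$ is replaced by $(t_i-1,t_j+1)$. At the maximum each factor is therefore at least $1+\lfloor t/k\rfloor\geq t/k$, and for $k\geq t$ there are $t$ factors equal to $2$ and the others are equal to $1$. The upper bound is the inequality of arithmetic and geometric means.

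$(ii)$~Let $1\leq n\leq t$. By $(i)$, an optimal sequence for $n-1$ is obtained from one for $n$ by lowering a largest term. Thus
\[
g_k(n-1)=\Big(1-\frac1{1+\lceil n/k\rceil}\Big)g_k(n)\leq e^{-1/q}g_k(n).
\]
This proves the claim for $c\leq t$. For $c>t$ the left hand side is zero.

$(iii)$~We may assume that $c\leq t$. Appending $d$ terms equal to $q-1$ to an optimal sequence for $g_{k-d}(t-c)$, one gets
\[
q^d\,g_{k-d}(t-c)\leq g_k\big(t-(c-d(q-1))\big).
\]
Since $c-d(q-1)\geq c-2q\geq 0$, the statement follows from $(ii)$.

$(iv)$~In an optimal product one factor is equal to $q$. The product of the others is at most $g_{k-1}(t)$. It is also at most $2^{t-(q-1)}$, because $1+t_j\leq 2^{t_j}$. Finally $q^2\,2^{1-q}\leq 9/4$ for every integer $q\geq 2$.
\end{proof}

\end{document}
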